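\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sumb}{\sideset{}{^*}\sum_{b \bmod q}}

\begin{document}

\title[Integral points on Markoff surfaces]{Integral points on Markoff surfaces:\\ a short proof of the Ghosh--Sarnak theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_k$ be the affine surface $x^2+y^2+z^2-xyz=k$. Ghosh and Sarnak proved that $V_k(\Z)$ is Zariski dense for almost every $k$ with no congruence obstruction, although it is empty for infinitely many such $k$. We give a short proof. Its analytic part consists of an upper bound, from Poisson summation and Weil's estimate, and a lower bound, from counting integers in intervals. No singular series or singular integral is evaluated. We also obtain their lower bound for the number of Hasse failures with an arbitrarily large constant.
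\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Three variables is the borderline case for the values of a cubic polynomial. The expected number of essentially different representations of an integer grows no faster than a power of its logarithm, so a mean value argument has very little room to spare. One polynomial for which such an argument succeeds is the Markoff cubic
\[
M(x,y,z)=x^2+y^2+z^2-xyz .
\]
Write $V_k$ for the surface $M=k$. Following Ghosh and Sarnak \cite{GS22}, call an integer $k$ \textit{admissible} if $k\not\equiv 3 \pmod 4$ and $k\not\equiv\pm3\pmod 9$. These are exactly the $k$ for which $V_k$ has points over every $\Z_p$ (see Sec.\,\ref{sec:local}). An admissible $k$ with $V_k(\Z)=\emptyset$ is a \textit{Hasse failure}, and we let $H^{\pm}(K)$ be the number of Hasse failures with $0<\pm k\le K$.

The main result of \cite{GS22}, their Theorem 1.2, says that there are many Hasse failures, but that $M$ is \textit{almost perfect}: the admissible $k$ for which $V_k(\Z)$ is not Zariski dense have density zero. We prove it in the following form.

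\begin{theorem}\label{main}\
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*).]
\item For either sign and all large $K$ we have $H^{\pm}(K)\ge \sqrt K(\log K)^{-\frac12}$. In fact the ratio of the two sides tends to infinity.
\item The set $V_k(\Z)$ is Zariski dense in $V_k$ for all but $O\big(K(\log K)^{-\frac1{300}}\big)$ of the admissible $k$ with $|k|\le K$. In particular $H^{\pm}(K)=o(K)$.
\end{enumerate}
\end{theorem}

As in \cite{GS22}, both parts start from the identity
\begin{equation}\label{id}
4\big(M(x,y,z)-4\big)=(2z-xy)^2-(x^2-4)(y^2-4).
\end{equation}

\begin{remark}\
\begin{enumerate}[wide,labelindent=0pt,label=(\alph*).]
\item The proof of (ii) in \cite{GS22} counts points with one small coordinate $a$, and compares this count in mean square with a product of local densities. The diagonal terms $a_1=a_2$ are bounded by a theorem of Blomer and Granville \cite{BG06}. The other terms need an asymptotic formula for the points on a quadric in four variables, uniform in its coefficients (\cite{HB96}, \cite{Nie10}). One must then compute two families of $p$-adic densities, match three main terms, and show that the product of densities is seldom small. Mishra \cite{Mis24}, with an appendix by Wang, has refined this scheme to obtain $H^{\pm}(K)\ll_\ve K(\log K)^{-2+\ve}$. That bound is stronger than ours, and we do not recover it.

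\item We keep the small coordinate, the mean square and the separation of the diagonal from \cite{GS22}. As in \cite{Mis24}, $a$ is a small power of $K$, which makes the diagonal elementary. The difference is that we compare the count with \textit{its own average along an arithmetic progression}, a kind of smoothing familiar from additive combinatorics (see \cite{Gre05}). There is then no main term to identify, and the major arcs are estimated trivially. On the minor arcs the integrand is positive, so we may let the arcs overlap and replace one theta function by a majorant, much as in Br\"udern's pruning lemma \cite{Bru88}. What remains of Kloosterman's method \cite{Klo27} is one complete sum. Since we save a power of the size of the major arcs, a crude local lower bound, valid for every admissible $k$, finishes the proof. The only deep input is Weil's bound \eqref{weil}.

\item The Hasse failures in (i) have the form $4\pm2\nu^2$, as in \cite[Prop.\,8.1]{GS22}; similar examples go back to Mordell \cite{Mor53}. The bound in (i) is printed in \cite{GS22} without a constant, while the argument there gives it up to a constant factor. For that version Sec.\,\ref{sec:rec} suffices. Lemma \ref{descent} and Sec.\,\ref{sec:const} serve only to make the constant large, by allowing $\nu$ to have inert prime factors above a small power of $K$. Descent was already used in \cite{GS22} to allow one very large such factor; see also \cite{LM21} and \cite{CTWX20}.

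\item By \cite[Thm.\,1.4]{LM21}, the integral Brauer--Manin obstruction accounts for $O\big(\sqrt K(\log K)^{-\frac12}\big)$ Hasse failures with $|k|\le K$. Part (i) therefore shows that the proportion of failures it explains tends to zero, a question raised in \cite{LM21}.
\end{enumerate}
\end{remark}

\begin{notation}
We write $e(z)=e^{2\pi i z}$ and $e_q(z)=e(z/q)$, and $\tau$ is the divisor function. A star on a sum restricts it to reduced residues. The number $\ve>0$ is arbitrarily small and may change from line to line. Implied constants depend at most on $\ve$.
\end{notation}

\section{Descent and Zariski density}

The polynomial $M$ is preserved by permutations, by changing two signs, and by the Vieta involution $z\mapsto xy-z$. We need two standard consequences. The first is a weak form of the descent of Markoff, Hurwitz and Mordell. The second follows \cite{CZ06} and \cite[Sec.\,5.2]{GS22}.

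\begin{lemma}\label{descent}
Suppose that $V_k(\Z)$ is non-empty and that $|x|,|y|,|z|\ge3$ at each of its points. Then it has a point with $|xyz|\ll 1+|k|$.
\end{lemma}

\begin{proof}
Take a point with $|x|+|y|+|z|$ minimal, ordered so that $|x|\le|y|\le|z|$. If $xyz<0$, then $|xyz|\le k$. Otherwise we may take the coordinates positive. Minimality gives $z\le|xy-z|$, so $1\le z/y\le x/2$ and
\[
y^2+z^2\le\Big(\frac x2+\frac2x\Big)yz\le\frac{13}{18}\,xyz .
\]
Hence $\frac5{18}xyz\le x^2-k\le (xyz)^{\frac23}+|k|$.
\end{proof}

\begin{lemma}\label{zariski}
If $k$ is not a square and $V_k(\Z)$ contains a point $(a,y,z)$ with $|a|\ge3$, then $V_k(\Z)$ is Zariski dense in $V_k$.
\end{lemma}

\begin{proof}
The linear map $(y,z)\mapsto(z,az-y)$ preserves $M(a,y,z)$. Its eigenvalues are real and different from $\pm1$, and $(y,z)\ne(0,0)$ because $k\neq a^2$. So the plane $x=a$ contains infinitely many points of $V_k(\Z)$, and their second coordinates take infinitely many values $c$ with $|c|\ge3$. By the same argument, each of these planes $y=c$ contains infinitely many points of $V_k(\Z)$. An irreducible curve has infinitely many points on at most one such plane, so $V_k(\Z)$ lies in no finite union of curves. Finally, $V_k$ is irreducible by \eqref{id}, since $(x^2-4)(y^2-4)+4(k-4)$ is not a square in $\mathbb{C}[x,y]$.
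\end{proof}

\section{Local solutions}\label{sec:local}

If $M$ is odd, then exactly one coordinate is odd and $M\equiv1\pmod4$. If $3\mid M$, then $3$ divides every coordinate and $9\mid M$. So admissibility is necessary for local solubility. The next lemma shows that it is sufficient, and contains all that we need about the local densities of $V_k$.

\begin{lemma}\label{local}
Let $k$ be admissible and $R\ge3$. If $W\geq 1$ has no prime factor exceeding $R$, then
\[
|V_k(\Z/W\Z)|\gg W^2(\log R)^{-5}.
\]
\end{lemma}

\begin{proof}
Let $p\ge5$. At least $p-4$ residues $x$ satisfy $p\nmid(x^2-4)(k-x^2)$. For each of them, the non-degenerate form $y^2-xyz+z^2$ takes the non-zero value $k-x^2$ at $p\pm1$ points modulo $p$, all non-singular. By Hensel's lemma,
\[
|V_k(\Z/p^j\Z)|\ge p^{2j}\Big(1-\frac4p\Big)\Big(1-\frac1p\Big).
\]
For $p=2$ and $p=3$ we use the following points.
\[
\begin{array}{c|cccccc}
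(x,y,z)&(1,1,1)&(1,0,0)&(1,2,0)&(3,3,3)&(3,0,0)&(3,3,0)\\ \hline
M&2&1&5&0&9&18\\
\partial M/\partial x&1&2&2&-3&6&6
\end{array}
\]
As $k$ is admissible, one of them satisfies Hensel's condition $|M-k|_p<|\partial M/\partial x|_p^2$. The condition persists when $y$ and $z$ are changed by multiples of $p^3$, so $|V_k(\Z/p^j\Z)|\ge p^{2j-6}$. Now multiply over $p\le R$ and apply Mertens' estimate.
\end{proof}

\section{Failures of the Hasse Principle}

\subsection{The reciprocity argument}\label{sec:rec}
Fix $\sigma=\pm1$ and put
\[
k_\nu=4+2\sigma\nu^2,\qquad\text{where }\ \nu>0,\quad \nu\equiv13\pmod{18}.
\]
Then $k_\nu$ has sign $\sigma$. It is admissible, being $2$ modulo $4$ and $0$ or $8$ modulo $9$. Call an odd prime $p$ \textit{inert} if $\big(\frac{2\sigma}p\big)=-1$. If such a prime divides a non-zero integer $s^2-2\sigma t^2$, then it divides both $s$ and $t$, and so it occurs to an even power.

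\begin{lemma}\label{inert}
If $(x,y,z)\in V_{k_\nu}(\Z)$, then $x^2-4$, $y^2-4$ and $z^2-4$ are non-zero, and some inert prime factor of $\nu$ divides each of them to an odd power.
\end{lemma}

\begin{proof}
Since $4\nmid k_\nu$, we may suppose that $x$ is odd, so that $x^2-4\equiv5\pmod8$. If $|x|\ge3$, the Jacobi symbol $\big(\frac{2\sigma}{x^2-4}\big)$ equals $-1$, and some inert $p$ divides $x^2-4$ to an odd power. If $|x|=1$, then $k_\nu>0$, so $\sigma=1$ and the same holds with $p=3$. By \eqref{id},
\begin{equation}\label{norm}
(x^2-4)(y^2-4)=(2z-xy)^2-2\sigma(2\nu)^2\neq0 .
\end{equation}
Hence $p\mid\nu$, and $p$ divides $y^2-4$ to an odd power. The same applies to $z^2-4$.
\end{proof}

For large $U$ and $3\le Z\le U$, let $\mathcal N(U,Z)$ be the set of positive $\nu\le U$ with $\nu\equiv13\pmod{18}$ and with no inert prime factor $p\le Z$.

\begin{lemma}\label{count}
We have $|\mathcal N(U,Z)|\gg U(\log Z)^{-\frac12}$.
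\end{lemma}

\begin{proof}
Let $n\le U^{\frac13}$ run over the positive integers prime to $6$ with no inert prime factor $p\le Z$. Every positive integer up to $U^{\frac13}$ is such an $n$ times a product of the excluded primes. By Mertens' estimate in progressions modulo $8$,
\[
\log U\ll\prod_{\substack{p\le Z\\ p\text{ inert}}}\Big(1-\frac1p\Big)^{-1}\sum_n\frac1n\ll(\log Z)^{\frac12}\sum_n\frac1n .
\]
For each $n$, the prime number theorem modulo $72$ gives $\gg U/(n\log U)$ primes $\ell\in(\sqrt U,U/n]$ with $\ell\equiv1\pmod8$ and $n\ell\equiv4\pmod9$. The products $n\ell$ are distinct members of $\mathcal N(U,Z)$.
\end{proof}

By Lemma \ref{inert}, $k_\nu$ is a Hasse failure for every $\nu\in\mathcal N(U,U)$. Taking $U=\frac12\sqrt K$ already gives $H^{\pm}(K)\gg\sqrt K(\log K)^{-\frac12}$.

\subsection{The constant in Theorem \ref{main}(i)}\label{sec:const}
To gain a large factor we lower $Z$. The device of confining the points of a ternary quadric to a few sparse lattices is borrowed from Heath-Brown \cite{HB97}.

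\begin{lemma}\label{few}
The number of $\nu\in\mathcal N(U,Z)$ with $V_{k_\nu}(\Z)\ne\emptyset$ is $O\big(U^{1+\ve}Z^{-\frac13}\big)$.
\end{lemma}

\begin{proof}
For such a $\nu$, the prime $p$ in Lemma \ref{inert} always exceeds $Z\ge3$, so Lemma \ref{descent} applies. It gives a point with $3\le|x|\le|y|\le|z|$ and $|xyz|\ll U^2$; in particular $|x|\ll U^{\frac23}$. We fix $x$, put $D=x^2-4$, and count the triples $\mathbf v=(y,z,\nu)$ that arise.

In the ring $\mathcal O=\Z[\sqrt{2\sigma}]$ put
\[
\xi(\mathbf v)=(2z-xy)+2\nu\sqrt{2\sigma},\qquad \mathfrak a=\big(\xi(\mathbf v),\,pD\big).
\]
By \eqref{norm}, $pD$ divides the norm of $\xi(\mathbf v)$. Hence $\mathfrak a\bar{\mathfrak a}\subset pD\mathcal O$, and the ideal $\mathfrak a$ has norm at least $ZD$. Since $\mathfrak a$ divides $D^2$, there are $O(U^\ve)$ choices for it. As $\xi(\Z^3)\supset2\mathcal O$, the lattice $\Lambda=\xi^{-1}(\mathfrak a)\subset\Z^3$, which contains $\mathbf v$, has index $d\ge\frac14ZD$. Also, dividing the range of $y$ dyadically places $\mathbf v$ in one of $O(\log U)$ boxes $|v_i|\le B_i$ with $B_i\ge1$ and $B_1B_2B_3\ll U^3/|x|$.

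Fix $\mathfrak a$ and the box, and put $B=(B_1B_2B_3/d)^{\frac13}\ll UZ^{-\frac13}/|x|$. By Minkowski's theorem the dual lattice of $\Lambda$ has a vector $\mathbf c\ne\mathbf 0$ with $|c_i|\le B/B_i$. Then $\mathbf c\cdot\mathbf v$ is an integer of absolute value at most $3B$. So our triples lie on $O(1+B)$ rational planes, each of height $U^{O(1)}$.

We claim that each plane contains $O(U^\ve)$ of them. Equation \eqref{norm} reads
\[
(2z-xy)^2-2\sigma(2\nu)^2-Dy^2=-4D .
\]
The quadratic form in $\mathbf v$ on the left is anisotropic over $\Q$, because an inert prime divides $D$ to an odd power. Restricting to the plane, completing squares and clearing denominators therefore gives an equation $s^2-mt^2=n$ in integers of size $U^{O(1)}$, where $m$ is not a square and $(s,t)$ determines $\mathbf v$. If $n=0$ there is one solution. Otherwise $s+t\sqrt m$ generates one of at most $\tau(|n|)$ integral ideals of norm $|n|$ in $\Q(\sqrt m)$, and each ideal has $O(\log U)$ generators of this size. This proves the claim.

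The total is
\[
\ll U^\ve\sum_{3\le|x|\ll U^{2/3}}\Big(1+\frac{UZ^{-\frac13}}{|x|}\Big)\ll U^{1+\ve}Z^{-\frac13}.\qedhere
\]
\end{proof}

Now fix $\eta\in(0,1)$ and take $U=\frac12\sqrt K$ and $Z=U^\eta$. Lemmas \ref{count} and \ref{few} give $H^\pm(K)\gg\eta^{-\frac12}\sqrt K(\log K)^{-\frac12}$ for $K\ge K_0(\eta)$, with an absolute implied constant. Since $\eta$ is arbitrary, Theorem \ref{main}(i) follows.\qed

\section{Proof of Theorem \ref{main}(ii)}\label{sec:ii}

Both signs of $k$ are treated together. Let $K$ be large and put
\[
X=\sqrt K,\quad L=\log K,\quad \gamma=\tfrac1{100},\quad R=\lfloor\sqrt L\rfloor,\quad W=R!,\quad J=\Big\lfloor\frac K{R^3W}\Big\rfloor .
\]
Note that $W\ll K^\ve$. Let $\A$ be the set of integers in $(X^{\gamma/2},X^\gamma]$, and write $D_a=a^2-4$. For $n\in\Z$ define
\[
r(n)=\sum_{a\in\A}\ \sum_{\substack{w,y\in\Z\\ w^2-D_a(y^2-4)=n}}e^{-2\pi(w^2+D_ay^2)/K},
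\qquad
\tilde r(n)=\frac1J\sum_{0\le j<J}r(n+jW).
\]
If $w^2-D_a(y^2-4)=4(k-4)$, then $w\equiv ay\pmod 2$, and $\big(a,y,\frac12(w+ay)\big)$ lies in $V_k(\Z)$ by \eqref{id}. So Lemma \ref{zariski} shows that, for $k$ not a square,
\begin{equation}\label{suff}
r\big(4(k-4)\big)>0\quad\Longrightarrow\quad V_k(\Z)\text{ is Zariski dense in }V_k .
\end{equation}
We show that $r$ is close to $\tilde r$ in mean square, and then that $\tilde r$ is large.

\subsection{The variance}

\begin{proposition}\label{variance}
We have $\displaystyle\sum_{n\in\Z}\big(r(n)-\tilde r(n)\big)^2\ll KL^2R^{-\gamma}$.
\end{proposition}

\begin{proof}
Put
\[
\theta_D(\alpha)=\sum_{y\in\Z}e(\alpha Dy^2)\,e^{-2\pi Dy^2/K},\qquad S_a(\alpha)=e(-4D_a\alpha)\,\theta_{D_a}(\alpha).
\]
Then $F(\alpha)=\sum_nr(n)e(n\alpha)$ equals $\theta_1(\alpha)\sum_{a\in\A}\overline{S_a(\alpha)}$, and $|F(\alpha)|\le F(0)\ll KL$. By Parseval's identity, the sum to be estimated is
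\begin{equation}\label{parseval}
\int_{\mathbb R/\Z}|F(\alpha)|^2\,\Big|1-\frac1J\sum_{0\le j<J}e(-jW\alpha)\Big|^2d\alpha .
\end{equation}
By Dirichlet's theorem every $\alpha$ can be written as
\[
\alpha=\frac bq+\frac tK,\qquad 1\le q\le X,\quad (b,q)=1,\quad |t|\le\frac Xq .
\]
We put $u=\sqrt{1+t^2}$, so that $qu\le2X$.

\smallskip
\noindent\textit{The major arcs.} The $\alpha$ having such a representation with $qu\le R$ form a set of measure at most $2R^2/K$. For these $q\mid W$, so that $e(-jW\alpha)=1+O(JWR/K)=1+O(R^{-2})$. Their contribution to \eqref{parseval} is $O(KL^2R^{-2})$.

\smallskip
\noindent\textit{The minor arcs.} For the other $\alpha$ we bound the last factor in \eqref{parseval} by $4$. Poisson summation in residue classes modulo $q$ gives
\begin{equation}\label{poisson}
\theta_D(\alpha)=\frac1q\sum_{h\in\Z}G_q(bD,h)\,I_D(h),
\end{equation}
where
\[
G_q(c,h)=\sum_{y\bmod q}e_q(cy^2+hy),\qquad I_D(h)=s^{-\frac12}e^{-\pi h^2/(q^2s)},\qquad s=\frac{2D(1-it)}K .
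\]
Expanding the square of the Gauss sum gives the usual bound
\begin{equation}\label{gauss}
|G_q(c,h)|^2\le q\,(2c,q).
\end{equation}
We have $|s|=2Du/K$ and $\operatorname{Re}(1/s)=K/(2Du^2)$. Since $\sum_he^{-\pi h^2/\lambda^2}\le1+\lambda$ for $\lambda>0$, it follows that
\[
\sum_h|I_D(h)|\ll\frac X{\sqrt{Du}}\Big(1+\frac{qu\sqrt D}X\Big).
\]
The bracket is $O(1)$ for $D=1$. For $D=D_a$ it is at most $1+quX^{\gamma-1}\ll(qu)^\gamma$. Thus
\begin{equation}\label{bounds}
|\theta_1(\alpha)|^2\ll\frac K{qu}\qquad\text{and}\qquad\sum_h|I_{D_a}(h)|\ll\frac{X(qu)^\gamma}{a\sqrt u}.
\end{equation}
By the first of these, the minor arcs contribute at most a constant times
\[
\Sigma=\sum_{q\le X}\ \int_{\substack{|t|\le X/q\\ qu>R}}\ \sumb\Big|\sum_{a\in\A}S_a\Big(\frac bq+\frac tK\Big)\Big|^2\,\frac{dt}{qu}.
\]
Expand the square as a sum over $a_1$ and $a_2$, and write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ consists of the terms with $a_1=a_2$.

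\smallskip
\noindent\textit{The diagonal terms.} In $\Sigma_1$ we extend the sum to all $b$ modulo $q$ and use orthogonality. As $\int_{|t|\le X/q}dt/u\ll\log(2X/q)$, this gives
\[
\Sigma_1\ll\sum_{a\in\A}\ \sum_{y_1,y_2\in\Z}e^{-2\pi D_a(y_1^2+y_2^2)/K}\sum_{\substack{q\le X\\ q\mid D_a(y_1^2-y_2^2)}}\log\frac{2X}q .
\]
The inner sum is $O(X)$ if $y_1=\pm y_2$. Otherwise it is $\ll L\,(D_ay_1^2+D_ay_2^2)^\ve$ by the divisor bound. Since $a>X^{\gamma/2}$, we get
\[
\Sigma_1\ll\sum_{a\in\A}\Big(\frac Ka+\frac{K^{1+\ve}}{a^2}\Big)\ll KL\ll KL^2R^{-\gamma}.
\]

\smallskip
\noindent\textit{The off-diagonal terms.} For $a_1\ne a_2$ define
\begin{equation}\label{Tdef}
T_{a_1,a_2}(q)=\max_{h_1,h_2\in\Z}\Big|\sumb e_q\big(4b(D_{a_2}-D_{a_1})\big)\,G_q(bD_{a_1},h_1)\,\overline{G_q(bD_{a_2},h_2)}\Big| .
\end{equation}
The factors $I_D(h)$ do not depend on $b$, so \eqref{poisson} and \eqref{bounds} give
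\[
\sumb S_{a_1}\Big(\frac bq+\frac tK\Big)\overline{S_{a_2}\Big(\frac bq+\frac tK\Big)}\ll\frac{T_{a_1,a_2}(q)}{q^2}\cdot\frac{K(qu)^{2\gamma}}{a_1a_2u}.
\]
We multiply by $(qu/R)^\gamma\ge1$ and then drop all restrictions on $q$ and $t$, obtaining
\[
\Sigma_2\ll KR^{-\gamma}\int_{-\infty}^\infty\frac{dt}{u^{2-3\gamma}}\ \sum_{\substack{a_1,a_2\in\A\\ a_1\ne a_2}}\frac1{a_1a_2}\sum_{q\ge1}\frac{T_{a_1,a_2}(q)}{q^{3-3\gamma}} .
\]
The integral converges, and the remaining sum is $O(L^2)$ by Lemma \ref{complete}, proved in the Appendix.
\end{proof}

\subsection{Lower bound for $\tilde r$}

\begin{lemma}\label{lower}
If $k$ is admissible and $n=4(k-4)$ satisfies $|n|\le K$, then $\tilde r(n)\gg L(\log R)^{-5}$.
\end{lemma}

\begin{proof}
The map $z\mapsto w=2z-ay$ is at most two-to-one modulo $W$. By \eqref{id} and Lemma \ref{local}, there are therefore $\gg W^2(\log R)^{-5}$ classes $(a,y,w)$ modulo $W$ with $w^2-D_a(y^2-4)\equiv n$. It suffices to show that each class contributes $\gg L/W^2$ to $\tilde r(n)$.

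Choose $a\in\A$ in its class, and then $y\in[2X/a,3X/a]$ in its class; there are $\gg X/(aW)$ such $y$. Then $m=n+D_a(y^2-4)$ lies in $[2K,10K]$. The interval $[\sqrt m,\sqrt{m+JW})$ has length $\gg JW/X\gg X/R^3$, which is much larger than $W$. So it contains $\gg J/X$ integers $w$ in the given class. For each of them $w^2-D_a(y^2-4)=n+jW$ with $0\le j<J$, and the weight of $(a,y,w)$ in $r(n+jW)$ is $\gg1$. The contribution of the class is thus
\[
\gg\frac1J\cdot\frac JX\cdot\frac XW\sum_a\frac1a\gg\frac L{W^2},
\]
where $a$ runs over one residue class modulo $W$ in $\A$.
\end{proof}

Let $E$ be the number of admissible $k$ with $|4(k-4)|\le K$ and $r\big(4(k-4)\big)=0$. Proposition \ref{variance} and Lemma \ref{lower} give $EL^2(\log R)^{-10}\ll KL^2R^{-\gamma}$. Since $R^{\gamma}\asymp L^{\frac1{200}}$, it follows that $E\ll KL^{-\frac1{300}}$. Only $O(\sqrt K)$ of the $k$ in this range are squares, and \eqref{suff} applies to all the remaining admissible $k$. Replacing $K$ by $5K$ gives Theorem \ref{main}(ii).\qed

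\appendix
\section{The complete sums}

We use the Weil--Estermann bound for Kloosterman sums \cite[Cor.\,11.12]{IK04}: if $(m,q)=1$, then for every integer $n$
\begin{equation}\label{weil}
\Big|\sumb e_q(mb+n\bar b)\Big|\le\tau(q)\,q^{\frac12},
\end{equation}
where $b\bar b\equiv1\pmod q$. The notation is that of Sec.\,\ref{sec:ii}.

\begin{lemma}\label{complete}
With $\delta=3\gamma=\frac3{100}$, we have
\[
\sum_{\substack{a_1,a_2\in\A\\ a_1\ne a_2}}\frac1{a_1a_2}\sum_{q\ge1}\frac{T_{a_1,a_2}(q)}{q^{3-\delta}}\ll L^2 .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $a_1>a_2$. Write $T=T_{a_1,a_2}$ and
\[
g=(D_{a_1},D_{a_2}),\qquad \Delta=2D_{a_1}D_{a_2}(D_{a_1}-D_{a_2}).
\]
By the Chinese remainder theorem, $T(qq')\le T(q)T(q')$ when $(q,q')=1$.

If $(q,2c)=1$, completing the square gives $G_q(c,h)=\big(\frac cq\big)e_q(-\overline{4c}\,h^2)G_q(1,0)$, with $|G_q(1,0)|^2=q$. So for $(q,\Delta)=1$ the two symbols $\big(\frac bq\big)$ in \eqref{Tdef} cancel, and \eqref{weil} gives
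\[
T(q)\le\tau(q)\,q^{\frac32}.
\]
For arbitrary $q$ we use \eqref{gauss} and $(q,D_{a_1})(q,D_{a_2})\le q\,(q,g)$, which give
\[
T(q)\le2q^{\frac52}(q,g)^{\frac12}\le2q^{3-2\delta}g^{2\delta}.
\]
Apply the first bound to the part of $q$ prime to $\Delta$, and the second to the rest. Then
\begin{equation}\label{euler}
\sum_{q\ge1}\frac{T(q)}{q^{3-\delta}}\ll g^{2\delta}P(\Delta),\qquad\text{where}\quad P(n)=\prod_{p\mid n}\big(1-p^{-\delta}\big)^{-1}.
\end{equation}

It remains to average this. The number $\Delta/2$ is the product of the six positive integers $a_1\pm2$, $a_2\pm2$, $a_1\pm a_2$, which we call $\lambda_1,\dots,\lambda_6$. The number $g$ divides the product of the four greatest common divisors $(a_1\pm2,a_2\pm2)$, which we call $g_1,\dots,g_4$. A product of ten positive numbers is at most the sum of their tenth powers, and $(1-p^{-\delta})^{-10}\le1+p^{-\delta/2}$ for all large $p$. Hence
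\begin{equation}\label{ten}
g^{2\delta}P(\Delta)\ll\sum_{i=1}^4g_i^{20\delta}+\sum_{j=1}^6P(\lambda_j)^{10}
\ll\sum_{i=1}^4\sum_{d\mid g_i}d^{\frac35}+\sum_{j=1}^6\sum_{d\mid\lambda_j}d^{-\frac\delta2}.
\end{equation}
The reciprocals of the positive multiples of $d$ up to $X$ have sum $O(L/d)$, uniformly in $d\ge1$. Since $a_1\pm2$ and $a_1\pm a_2$ are at most $2a_1$, and $a_2\pm2\le2a_2$, summing first over $a_1$ and then over $a_2$ gives
\[
\sum_{\substack{a_1>a_2\\ d\mid g_i}}\frac1{a_1a_2}\ll\frac{L^2}{d^2}
\qquad\text{and}\qquad
\sum_{\substack{a_1>a_2\\ d\mid\lambda_j}}\frac1{a_1a_2}\ll\frac{L^2}d .
\]
By \eqref{euler} and \eqref{ten}, the sum in the lemma is $\ll L^2\sum_{d\ge1}\big(d^{-\frac75}+d^{-1-\frac\delta2}\big)\ll L^2$.
\end{proof}

\end{document}
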